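\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Sig{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Recognising escaping sets is a complete $\Sig$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short and Sixsmith asked for a description of the subsets of $\R^d$ that are escaping sets of continuous functions. We prove that, for every $d\geq2$, there is no description simpler than the definition, even for domains: the family of domains that are escaping sets is $\Sig$-complete. In particular, this family is neither analytic nor coanalytic, and it cannot be described by obstructions. The same holds for escaping sets of homeomorphisms. In one dimension, by contrast, the open escaping sets have a simple description.
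\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The \emph{escaping set} of a function $f:\R^d\to\R^d$ is
\[
I(f)=\{x\in\R^d : f^n(x)\to\infty \text{ as } n\to\infty\},
\]
where $f^n$ is the $n$th iterate of $f$. For transcendental entire functions, the systematic study of this set began with Eremenko \cite{Er}. His conjecture that it has no bounded components guided the subject until it was disproved by Mart\'i-Pete, Rempe and Waterman \cite{MRW}; see \cite{BR} for a survey.

Short and Sixsmith \cite{SS} asked what can be said when $f$ is merely continuous. They called a set an \emph{$I_d$-set} if it is the escaping set of a continuous self-map of $\R^d$, and they posed the problem of determining the $I_d$-sets. Much of their work concerns open sets. They proved that an open set is an $I_d$-set if it contains a curve tending to infinity, and that the non-empty open $I_1$-sets are exactly the open sets with an unbounded component \cite[Theorems 1.2 and 1.4]{SS}. In the plane they found examples which suggest that the problem is hard, and they left open whether every unbounded domain is an $I_2$-set.

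We show that for $d\geq 2$ their problem is as hard as it could possibly be. To say what this means we use descriptive set theory \cite{Ke}, much as it is used to rule out classifications in ergodic theory and smooth dynamics \cite{FRW,FG}. The Borel class of an \emph{individual} escaping set has been studied by Rempe \cite{Re} and Lipham \cite{Li}. Our concern is the complexity of the \emph{family} of escaping sets.

Let $\mathcal O_d$ be the collection of open subsets of $\R^d$, with the $\sigma$-algebra generated by the sets $\{U: D\subset U\}$, where $D$ is a closed ball. This is a standard Borel space; it is the Effros space of the complements. A subset of a standard Borel space is $\Sig$ if it is the projection of a coanalytic set. It is \emph{$\Sig$-complete} if, in addition, every $\Sig$ subset of $2^\N$ is its preimage under some Borel map. The definition of an open $I_d$-set,
\begin{equation}\label{eq:def}
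\text{there exists $f$ such that, for all $x$, we have } x\in U \iff x\in I(f),
\end{equation}
shows that these sets form a $\Sig$ family.

\subsection{The main result}
Our main theorem says that the quantifiers in \eqref{eq:def} cannot be removed or interchanged.

\begin{theorem}\label{thm:main}
Suppose that $d\geq2$. Then the family of domains in $\R^d$ that are $I_d$-sets is $\Sig$-complete, and so is the family of all open $I_d$-sets. Both statements remain true if we allow only escaping sets of homeomorphisms of $\R^d$.
\end{theorem}

The condition $d\geq 2$ is sharp, because the open $I_1$-sets form a Borel family by the result quoted above. We do not address the classification of $I_1$-sets that are not open. Since homeomorphisms of $\R^d$ extend to the sphere, the theorem applies equally to the stable sets of a given fixed point under homeomorphisms of the $d$-sphere.

A characterisation might be sought in several forms. One could ask for a condition on countably many compact sets, which would be Borel, or for the existence of a suitable curve or sequence, which would be analytic. One could ask for a list of obstructions, or for a recipe that produces the function whenever there is one. None of these exists.

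\begin{corollary}\label{cor:no}
Suppose that $d\geq2$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The family of domains that are $I_d$-sets is neither analytic nor coanalytic.
\item There is no Polish space $X$ and coanalytic set $R\subset\mathcal O_d\times X$ such that a domain $U$ fails to be an $I_d$-set exactly when $(U,x)\in R$ for some $x\in X$.
\item There is no Borel map $\Psi:\mathcal O_d\to C(\R^d,\R^d)$ such that $I(\Psi(U))=U$ for every domain $U$ that is an $I_d$-set.
\end{enumerate}
\end{corollary}

\subsection{A family of domains}
We prove Theorem~\ref{thm:main} by solving the problem exactly for one family of domains. The solution is expressed in the following terms.

\begin{definition}
A \emph{test sequence} is a sequence $\tau=(\tau_n)_{n\in\N}$ of functions $\tau_n:[0,1]\to[0,1]$ such that $\tau_n(0)=1$ and $\tau_n$ is Lipschitz with constant at most $9^n$. A set $B\subset\N$ is \emph{large} for $\tau$ if, for every $x\in[0,1]$, there exists $\delta>0$ such that $\tau_n(x)\geq\delta$ for infinitely many $n\in B$. We say that $\tau$ is \emph{splittable} if $\N$ is the union of two disjoint large sets.
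\end{definition}

The test sequences form a compact metrisable space $\mathcal T$, with the topology of uniform convergence in each coordinate.

\begin{theorem}\label{thm:family}
Suppose that $d\geq2$. There is a Borel map $\tau\mapsto U_\tau$ from $\mathcal T$ to $\mathcal O_d$, whose values are pairwise homeomorphic unbounded domains, such that the following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\tau$ is splittable;
\item $U_\tau$ is the escaping set of a homeomorphism of $\R^d$;
\item $U_\tau$ is an $I_d$-set.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:split}
The splittable test sequences form a $\Sig$-complete subset of $\mathcal T$.
\end{theorem}

The domain $U_\tau$ is made from a strip, divided into cells, each of which has infinitely many holes. Every continuous function with escaping set $U_\tau$ is forced to carry the holes forward along the strip. Its only freedom on the holes, apart from the step size, is that it can exchange two congruent holes in each cell. One of these two is pulled back from infinity by an amount that $\tau$ prescribes. No point of a hole may escape, so the two holes must share this position in a way that splits $\tau$.

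The winding shape of the strip comes from \cite[Examples 4.6 and 4.7]{SS}. The holes are Cook continua, which are a familiar means of restricting the maps of a space; see \cite{SYZ} for another use in dynamics. Theorem~\ref{thm:split} is in the spirit of Becker's theorem \cite{Be} that the sequences of continuous functions with a pointwise convergent subsequence form a $\Sig$-complete set.

\subsection{Structure of the paper}
Theorem~\ref{thm:split} is proved in Section~\ref{sec:split}, and the domains $U_\tau$ are defined in Section~\ref{sec:domains}. Sections~\ref{sec:homeo} and~\ref{sec:rigid} contain the two substantial implications of Theorem~\ref{thm:family}. We deduce the main results in Section~\ref{sec:main}, and finish with examples in Section~\ref{sec:examples}.

\section{Splittable sequences}\label{sec:split}

We give the power set $\mathcal P(\N)$ the topology of $2^\N$.

\begin{lemma}\label{lem:analytic}
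Suppose that $\mathcal S\subset2^\N\times\mathcal P(\N)$ is analytic, with sections $\mathcal S_a$. Then there is a continuous map $a\mapsto\tau^a$ from $2^\N$ to $\mathcal T$ such that an infinite set $B$ is large for $\tau^a$ if and only if $B\cap S$ is infinite for every $S\in\mathcal S_a$.
\end{lemma}

\begin{proof}
Let $C$ be the middle-thirds Cantor set, with its points written in base three using the digits $0$ and $2$. For $x\in C$, let $S(x)$ be the set of $n$ for which the $2n$th digit of $x$ is $0$. The function
\[
\chi_n(x)=\max\bigl\{0,\,1-9^n\dist(x,\{x'\in C:n\in S(x')\})\bigr\}
\]
satisfies $\chi_n(0)=1$. On $C$ it equals $1$ if $n\in S(x)$, and $0$ otherwise.

The set $S(x)$ and the odd digits of $x$ together identify $C$ with $\mathcal P(\N)\times2^\N$. Every analytic set is the projection, along $2^\N$, of a $G_\delta$ set \cite[14.3]{Ke}. Hence there is a $G_\delta$ set $Y\subset2^\N\times C$ such that $\mathcal S_a=\{S(x):(a,x)\in Y\}$ for each $a$. Write $(2^\N\times[0,1])\setminus Y$ as a union of non-empty closed sets $Y_m$, $m\in\N$. Using the sum metric on the product, define
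\[
\rho_n(a,x)=\sum_{m=1}^\infty2^{-m}\max\bigl\{0,\,1-n\dist((a,x),Y_m)\bigr\},
\qquad
\tau^a_n(x)=\max\{\chi_n(x),\rho_n(a,x)\}.
\]
Then $\tau^a$ is a test sequence that depends continuously on $a$.

If $(a,x)\in Y_m$, then $\tau^a_n(x)\geq2^{-m}$ for all $n$, so $x$ imposes no condition on an infinite set $B$. If $(a,x)\in Y$, then $\rho_n(a,x)\to0$ as $n\to\infty$. The condition imposed by $x$ is then that $B\cap S(x)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
It is immediate from the definition that the splittable sequences form a $\Sig$ set. Let $\mathcal A\subset2^\N$ be the projection to the first coordinate of a coanalytic set $\mathcal G\subset2^\N\times2^\N$. The operations of changing one digit of the second coordinate, and of changing all its digits, generate a countable group. We replace $\mathcal G$ by the union of its images under this group, which is coanalytic and has the same projection.

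Call the sets $\{2j-1,2j\}$, $j\in\N$, \emph{pairs}, and put $B_b=\{2j-b_j:j\in\N\}$ for $b\in2^\N$. Let $\mathcal S_a$ consist of all unions of infinitely many pairs, together with the sets $B_b$ for which $(a,b)\notin\mathcal G$. This defines an analytic set $\mathcal S$. Let $\tau^a$ be given by Lemma~\ref{lem:analytic}. We show that $\tau^a$ is splittable if and only if $a\in\mathcal A$.

Suppose that $(a,b)\in\mathcal G$. Both $B_b$ and its complement meet every pair. If $(a,b')\notin\mathcal G$, then, by the invariance of $\mathcal G$, the sequence $b'$ agrees with $b$ in infinitely many places and differs from it in infinitely many places. So $B_{b'}$ meets both $B_b$ and its complement in infinite sets. Hence $B_b$ and its complement are large.

Conversely, suppose that $B$ and $\N\setminus B$ are large. Each of them misses only finitely many pairs, so $B$ differs from some $B_b$ by a finite set. Then $B_b\cap(\N\setminus B)$ is finite. Therefore $B_b\notin\mathcal S_a$, and so $(a,b)\in\mathcal G$.
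\end{proof}

\section{The domains}\label{sec:domains}

We construct a plane domain, and then rotate it about an axis. It is convenient to draw the point at infinity on the side of a square.

\subsection{Coordinates}
Let $\Delta=[-\infty,\infty]^2$ and $o=(\infty,0)$. We denote the first coordinate on $\Delta$ by $t$, and call the second the \emph{height}. Fix a homeomorphism $\iota$ from $\Delta\setminus\{o\}$ to the half-plane $\R\times[0,\infty)$.

If $d\geq3$, let $\Theta$ be the unit sphere of $\R^{d-1}$ and let $E=\R^d$. If $d=2$, let $\Theta=\{1\}$ and $E=\R\times[0,\infty)$. In both cases $\Theta$ is compact and path connected. Define $P:E\to\Delta\setminus\{o\}$ by $P(x,\zeta)=\iota^{-1}(x,|\zeta|)$, where $x\in\R$ and $\zeta\in\R^{d-1}$. For $\theta\in\Theta$, define a right inverse $s_\theta$ of $P$ by $s_\theta(\iota^{-1}(x,r))=(x,r\theta)$.

The set $P^{-1}(A)$ is a continuous image of $A\times\Theta$, so it is compact, connected or path connected whenever $A$ is. A point of $\partial\Delta\setminus\{o\}$ has only one preimage. A sequence in $E$ tends to $\infty$ if and only if its image under $P$ tends to $o$.

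\subsection{The strip}
Let $\omega$ be the function of period $1$ given by $\omega(t)=1+|\sin(\pi/(8t))|$ for $0<t\leq\frac18$, and $\omega(t)=1$ for $\frac18\leq t\leq1$. Consider the domain
\[
V_0=\{(t,y)\in\R^2:-\omega(-t)<y<\omega(t)\},
\]
and let $\Pi$ be its closure in $[-\infty,\infty)\times\R$. The \emph{wall} $W=\Pi\setminus V_0$ is connected. Its path components are the segment $\Lambda=\{-\infty\}\times[-2,2]$ and, for $i\in\Z$, the sets
\begin{align*}
F_i&=\{(t,-\omega(-t)):i\leq t<i+1\}\cup(\{i\}\times[-2,-1]),\\
C_i&=\{(t,\omega(t)):i<t\leq i+1\}\cup(\{i+1\}\times[1,2]).
\end{align*}
We call $\bigcup F_i$ the \emph{floor} and $\bigcup C_i$ the \emph{ceiling}. They are linked in opposite directions:
\begin{equation}\label{eq:link}
\overline{F_i}\text{ meets only }F_i\text{ and }F_{i+1},\qquad \overline{C_i}\text{ meets only }C_i\text{ and }C_{i-1},
\end{equation}
and all four of these intersections are non-empty. Let $T(t,y)=(t+1,y)$. We call $[i,i+1]\times\R$ the $i$th \emph{cell}.

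\subsection{The holes}
We need the following result of Ma\'ckowiak \cite{Ma}; see also \cite[Section 2]{SYZ}.

\begin{lemma}\label{lem:cook}
There is a non-degenerate arc-like continuum $X\subset\R^2$ such that every continuous map from a subcontinuum of $X$ into $X$ is either constant or the inclusion.
\end{lemma}

Clearly $X$ contains no arc. Its subcontinua are arc-like, so they do not separate the plane \cite{Bi}. Choose pairwise disjoint non-degenerate subcontinua $X_1,X_2,\dots$ of $X$. A non-constant continuous map $X_m\to X_{m'}$ exists only if $m=m'$, and it is then the identity.

Let $Q=[\frac14,\frac34]\times[-\frac12,\frac12]$ and $Q'=[\frac14,\frac34]\times[-\frac14,\frac14]$. We call the sets $T^iQ$ \emph{boxes}. Let $D_0$, $D_1$ and $D_2$ be the closed discs of radius $\frac1{40}$ centred at $(\frac25,0)$, $(\frac12,0)$ and $(\frac35,0)$. We choose the following sets.
\begin{itemize}
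\item $K_0\subset\inte D_0$ is a similar copy of $X_1$, and $K_1=K_0+(\frac1{10},0)\subset D_1$.
\item $K_\infty$ consists of the centre of $D_2$.
\item For $m\geq2$, the set $K_m\subset\inte D_2$ is a similar copy of $X_m$. These sets lie in pairwise disjoint closed annuli about $K_\infty$ that shrink to $K_\infty$.
\end{itemize}
The \emph{holes} are the sets $T^iK_m$, for $i\in\Z$ and $0\leq m\leq\infty$. Those with $m=0$ or $m=1$ are called \emph{slits}.

Let $V$ be $V_0$ with all the holes removed. The holes in a box form a nowhere dense compact set. None of its components separates the plane, so the set itself does not. Hence $V$ is a domain, and it is dense in $\Pi$. The components of $\Pi\setminus V$ are $W$ and the holes.

The projection of $K_0$ to the $t$-axis is a non-degenerate interval $J$. Let $\xi:J\to[0,1]$ be the increasing affine bijection. We regard $\xi$ as a function from $K_0$ onto $[0,1]$, and transfer it to every slit by translation.

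\subsection{The shear}
Now fix $\tau\in\mathcal T$. Define $H_n:[0,1]\to[0,1]$ to be $\tau_n\circ\xi$ on $J$, to be $1$ on the projection of $D_2$, and to be $0$ both on the projection of $D_1$ and outside $(\frac3{10},\frac7{10})$. On the remaining intervals we interpolate linearly. The Lipschitz constant of $H_n$ is $O(9^n)$.

Divide $\N$ into consecutive blocks, called \emph{epochs}, the $n$th of which has $2\cdot10^n+1$ members. Let $\alpha_n$ be its first member and $c_n$ its middle member. For $i$ in the $n$th epoch, put
\[
\lambda_i=1-|i-c_n|/10^n,
\]
so that $\lambda_i=0$ at both ends of the epoch. Define a continuous function $h:\R\to[0,1]$ by $h(t)=0$ for $t\leq\frac12$, and otherwise
\[
h(t)=\max\{0,\min\{1,2-8\dist(t,\Z)\}\}+\lambda_iH_n(t-i),\qquad\text{for } t\in[i,i+1].
\]
Here $n$ is the epoch of $i$, and the last term is omitted when $i=0$. We record four properties.
\begin{enumerate}[label=(H\arabic*)]
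\item\label{H1} $h(t)=1$ when $t$ is within $\frac18$ of a positive integer.
\item\label{H2} $h(t)\to0$ uniformly as the distance from $t$ to $\frac14+\frac12\Z$ tends to $0$.
\item\label{H3} Regarded as a function on the plane, $h$ equals $\lambda_i\,\tau_n\circ\xi$ on $T^iK_0$, equals $0$ on $T^iD_1$, and equals $\lambda_i$ on $T^iD_2$.
\item\label{H4} $h(t')-h(t)\to0$ as $t\to\infty$, uniformly for $|t'-t-1|\leq1/t$.
\end{enumerate}
To check \ref{H4}, let $t\in[i,i+1]$ with $i$ in the $n$th epoch. Then $t\geq10^{n-1}$ and $|h(t+1)-h(t)|\leq10^{-n}$, and the Lipschitz constant of $h$ on $[t,t+2]$ is $O(9^n)$.

Finally, let $\eta(t)=1/(1+\max\{t,0\})$, and define a homeomorphism $\Phi$ of $[-\infty,\infty)\times\R$ by
\[
\Phi(t,y)=(t,\eta(t)y+h(t)).
\]
It is the identity for $t\leq0$. We set
\[
U_\tau=P^{-1}(\Phi(V)).
\]
This is a domain homeomorphic to $V\times\Theta$, and it is unbounded by \ref{H2}. As $h(t)$ is jointly continuous in $\tau$ and $t$, the set $\{(\tau,x):x\in U_\tau\}$ is open. Thus $\{\tau:D\subset U_\tau\}$ is open for each closed ball $D$, and the map $\tau\mapsto U_\tau$ is Borel.

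\section{Constructing a homeomorphism}\label{sec:homeo}

In this section we prove that (i) implies (ii) in Theorem~\ref{thm:family}. Suppose that $B$ and $\N\setminus B$ are large for $\tau$. We construct a homeomorphism $g=T\circ\psi\circ e$ of $\R^2$, in which $e$ is a slow drift and $\psi$ rearranges one box at the end of each epoch. We then transfer $g$ to $\R^d$.

Let $\Omega=V\cap\inte Q$. The following lemma lets us move each point of $\Omega$ away from the holes at all large times, although no such motion can be uniform on a loop around a hole.

\begin{lemma}\label{lem:cut}
There are dense simply connected subdomains $\Omega_n$ of $\Omega$, and compact sets $A_n\subset\Omega_n$, such that each point of $\Omega$ lies in $A_n$ for all large $n$.
\end{lemma}

\begin{proof}
Two plane domains are homeomorphic if their spaces of ends are homeomorphic \cite{Ri}. The ends of $\Omega$ correspond to the components of its complement in the sphere, and these form a convergent sequence together with its limit. So we can replace $\Omega$ by $\C\setminus\Z$.

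Let $\Omega_n$ be the complement of the parallel closed rays that start at the integers and have argument $\frac\pi2+\frac1n$. Let
\[
A_n=\{z:|z|\leq n,\ \dist(z,\C\setminus\Omega_n)\geq1/n^2\}.
\]
For each $z\notin\Z$ there exists $c>0$ such that $\dist(z,\C\setminus\Omega_n)\geq c/n$ for all large $n$, and the result follows.
\end{proof}

\subsection{The drift}
Let $Z_1$ be the union of the sets $T^iQ'$, the segments $\{t\}\times[-\frac34,\frac34]$ with $t\in\frac14+\frac12\Z$, and the set $\{(t,y):|y|\geq1,\ \dist(t,\Z)\leq\frac18\}$. Let $Z_2=(\R^2\setminus V_0)\cup\{(t,y):|y|\leq\frac12\}$. For $z=(t,y)$, put
\[
v(z)=\bigl(\dist(z,Z_1),\,-y\dist(z,Z_2)\bigr),\qquad
\varepsilon(t)=\frac{\varepsilon_0}{1+|t|},\qquad e(z)=z+\varepsilon(t)v(z).
\]
The field $v$ is bounded, Lipschitz and $T$-invariant, and its first component is less than $1$. We choose $\varepsilon_0\in(0,\frac14)$ so small that $e-\mathrm{id}$ is a contraction. Then $e$ is a homeomorphism of $\R^2$.

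The map $e$ moves a point to the right by at most a quarter of its distance from $Z_1$. It changes $y$ only at points of $V_0$ with $|y|>\frac12$, where it decreases $|y|$ but leaves it greater than $\frac12$. Points of $V_0$ with $|y|\geq1$ lie in $Z_1$, so they move vertically. Points outside $V_0$ move horizontally, and do not enter $Z_1$ from outside. It follows that $e$ preserves $V_0$ and its complement. Also, $e$ fixes each $T^iQ'$ pointwise, and maps each box onto itself.

\subsection{The rearrangements}
Let $O=\inte D_1\setminus K_1$. The map $\psi$ will be the identity outside the boxes $T^{\alpha_n-1}Q$, $n\in\N$. On each of these it will be a homeomorphism that fixes the boundary pointwise and permutes the holes by translations. We arrange that, for each $n$,
\begin{enumerate}[label=(\alph*)]
\item\label{a} $g^{\alpha_n}(K_m)=T^{\alpha_n}K_m$ for $2\leq m\leq\infty$, while $g^{\alpha_n}(K_0)$ is $T^{\alpha_n}K_0$ if $n\in B$ and is $T^{\alpha_n}K_1$ if $n\notin B$;
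\item\label{b} $g^{\alpha_n}(A_n)\subset T^{\alpha_n}O$.
\end{enumerate}

Suppose that $\psi$ has been defined on the boxes before $T^{\alpha_n-1}Q$. Then $e\circ g^{\alpha_n-1}$ is already defined on $Q$, and maps $Q$ homeomorphically onto this box. There is a homeomorphism of $Q$ that fixes $\partial Q\cup D_2$ pointwise and exchanges $D_0$ and $D_1$ by translations. Applying its translate if necessary, we achieve \ref{a}.

The image of $\Omega_n$ is now a dense simply connected subdomain of $T^{\alpha_n-1}\Omega$, so it meets $T^{\alpha_n-1}O$. As this subdomain is homeomorphic to the plane, it has a compactly supported homeomorphism that takes the image of $A_n$ into $T^{\alpha_n-1}O$. Applying this too, we achieve \ref{b}. This completes the definition of $g$. Note that $g$ preserves $V$ and $V_0$, and maps each box onto the next.

\begin{lemma}\label{lem:orbits}
Let $z\in\R^2$ and $(t_j,y_j)=g^j(z)$. Then $t_j\to\infty$ and $(y_j)$ is bounded. Moreover, $h(t_j)\to0$ if and only if $z\in V$.
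\end{lemma}

\begin{proof}
We have $\frac12\leq t_{j+1}-t_j\leq2$, so $t_j\to\infty$ and $\sum\varepsilon(t_j)=\infty$. Outside the boxes $|y_j|$ does not increase, so $(y_j)$ is bounded. Put $u_j=t_j-j$. There are three cases.

First, suppose that $z\notin V_0$. Then $y_j$ is a constant $y$ with $|y|\geq1$. The point $(u_j,y)$ moves to the right and cannot pass over $Z_1$, so it converges. Its limit lies in $Z_1$, because $\sum\varepsilon(t_j)=\infty$. By \ref{H1}, $h(t_j)\to1$.

Next, suppose that $z\in V_0$ is not in the interior of a box. The same is then true of its iterates, so $\psi$ plays no part. We claim that $\lim|y_j|\leq\frac12$. If not, then the points $(u_j,y_j)$ either remain on a compact vertical segment in $V_0\setminus Z_2$, or eventually lie in a set $\{a\leq|y|\leq b\}$ with $\frac12<a\leq b<1$. Either way their distance from $Z_2$ is bounded below, and this contradicts $\sum\varepsilon(t_j)=\infty$. Once $|y_j|\leq\frac34$, the point $(u_j,y_j)$ cannot pass the vertical segments in $Z_1$. So it converges, and again its limit lies in $Z_1$. This limit has $|y|\leq\frac12$ and is not in the interior of a box, so its first coordinate lies in $\frac14+\frac12\Z$. By \ref{H2}, $h(t_j)\to0$.

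Finally, suppose that $z$ lies in the interior of a box. Replacing $z$ by a forward or backward iterate, we can assume that $z\in\inte Q$. If $z\in\Omega$, then \ref{b} shows that $g^{\alpha_n}(z)\in T^{\alpha_n}O$ for all large $n$. As $e$ fixes the translates of $O$ pointwise, $g^j(z)\in T^jO$ for all $j$ in the $n$th epoch. So $h(t_j)=0$ for all large $j$. If instead $z$ lies in a hole, then we use \ref{a} and \ref{H3}. For $z\in K_m$ with $2\leq m\leq\infty$, we have $h(t_{c_n})=1$ for every $n$. For $z\in K_0$ and $n\in B$, and also for $z\in K_1$ and $n\notin B$, we have $h(t_{c_n})=\tau_n(\xi(z))$. Since $B$ and $\N\setminus B$ are large, $h(t_j)$ does not tend to $0$.
\end{proof}

\begin{proof}[Proof that \emph{(i)} implies \emph{(ii)} in Theorem~\ref{thm:family}]
Let $f_0=\Phi\circ g\circ\Phi^{-1}$ on $\R^2$. We show that $f_0$ extends to a homeomorphism of $\Delta$. If $(t,s)=\Phi(t,y)$ and $(t',y')=g(t,y)$, then $f_0(t,s)=(t',s')$, where
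\[
s'=\frac{\eta(t')}{\eta(t)}\,(s-h(t))+\eta(t')(y'-y)+h(t').
\]
Both $t'-t$ and $y'-y$ are bounded. As $t\to\infty$, we have $\eta(t')/\eta(t)\to1$, $\eta(t')\to0$ and $h(t')-h(t)\to0$, all uniformly. The last statement follows from \ref{H4}, except in the boxes on which $\psi$ acts, and there $h(t)=h(t')=0$. As $t\to-\infty$, we have $s'-s=y'-y\to0$ uniformly. For $|y|\geq2$ we have $y'=y$, and $t'$ is given by a homeomorphism of $t$ that does not depend on $y$.

So $f_0$ extends to a continuous bijection of $\Delta$, which fixes the vertical sides pointwise and preserves each horizontal side. In particular $f_0(o)=o$, and no other orbit in $\partial\Delta$ tends to $o$. By Lemma~\ref{lem:orbits}, the points of $\Delta\setminus\{o\}$ whose orbits tend to $o$ are exactly those of $\Phi(V)$.

Since $f_0$ preserves $\partial\Delta$, the equations $f\circ s_\theta=s_\theta\circ f_0$, for $\theta\in\Theta$, define a homeomorphism $f$ of $E$. Its escaping set is $U_\tau$. If $d\geq3$, we are done. If $d=2$, we put $f(x,\zeta)=f(x,0)+(0,\zeta)$ for $\zeta<0$, which adds no escaping points.
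\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section we prove that (iii) implies (i) in Theorem~\ref{thm:family}. We begin with a general fact about connected open escaping sets.

\begin{lemma}\label{lem:sierp}
Suppose that $f:\R^d\to\R^d$ is continuous and that $U=I(f)$ is a domain. Let $A$ be a non-empty bounded set that is relatively closed in $U$. Then $f$ maps some point of the relative boundary of $A$ outside $A$.
\end{lemma}

\begin{proof}
Let $A'$ be the closure of $U\setminus A$ in $U$, and suppose that $f(A\cap A')\subset A$. The set $Y$ of points of $U$ whose whole orbit lies in $A'$ is closed in $U$. Since $f(Y\cap A)\subset Y\cap A$, and no orbit in $U$ is bounded, $Y\cap A$ is empty. Thus $Y$ is the set of points of $U$ whose orbits miss $A$, and it is not empty.

Every orbit in $U$ visits $A$ only finitely often. So $Y$ and the relatively closed sets
\[
\{x\in U:f^n(x)\in A,\ f^{n+1}(x)\in Y\},\qquad n\geq0,
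\]
form a partition of $U$. A path in $U$ from $A$ to $Y$ is then a union of countably many disjoint closed sets, at least two of which are non-empty. By Sierpi\'nski's theorem \cite[Theorem 6.1.27]{En}, no continuum has this property.
\end{proof}

For the rest of the section, $f$ is a continuous function with $I(f)=U=U_\tau$. Note that $f$ maps each of $U$ and $\overline U\setminus U$ into itself. For $A\subset\Pi$ we write $\widehat A=P^{-1}(\Phi(A))$. We regard $t$ as a function on $E$, by composing it with $P$. Let
\[
M=\widehat\Pi=\overline U\cap\{t<\infty\},
\]
and let $p=\Phi^{-1}\circ P:M\to\Pi$. For $b\in\R$, the set $M_b=M\cap\{t\leq b\}$ is a continuum that meets $U$.

We call the sets $M\cap\{t=b\}$, for $b\in\frac14+\frac12\Z$, \emph{gates}. By \ref{H2}, they tend to $\infty$ as $b\to\infty$. So a continuum in $\overline U$ that meets $M$ is contained in $M$. Applying this to $f(M_b)$, we find that $f(M)\subset M$. For $\theta\in\Theta$ and $n\geq 0$, we can therefore define continuous maps
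\[
\varphi_{\theta,n}=p\circ f^n\circ s_\theta\circ\Phi:\Pi\to\Pi,
\]
each of which maps $V$ and $\Pi\setminus V$ into themselves.

The \emph{necks} are the connected sets $N_i=M\cap\{|t-i|\leq\frac18\}$. By \ref{H1}, they converge, as $i\to\infty$, to the single point $\ell=P^{-1}(\infty,1)$ of $\R^d$.

\begin{lemma}\label{lem:walls}
For every $\theta$ and $n$, the map $\varphi_{\theta,n}$ takes each of the floor, the ceiling and $\Lambda$ into itself. Moreover, there is an integer $k\geq0$ such that, for all large $i$,
\[
f(\widehat F_i)\subset\widehat F_{i+k}\qquad\text{and}\qquad f(N_i)\subset\{|t-(i+k)|<\tfrac14\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sierp} with $A=U\cap M_i$, the set $f(N_i)$ contains a point with $t>i$. These sets converge to $f(\ell)$, so $t(f(\ell))=\infty$. It follows that, for large $i$, the connected set $f(N_i)$ misses all the gates. Hence it lies strictly between two consecutive gates, and $t>i-\frac12$ on it.

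The set $pf(\widehat W)$ lies in one component of $\Pi\setminus V$. As $\widehat W$ meets every neck, $t$ is unbounded above on this set, so that component is $W$. Thus, for each path component $A$ of $W$, the set $pf(\widehat A)$ lies in a path component $A^*$ of $W$. If $\overline A$ meets another path component $A'$, then $\overline{A^*}$ meets $(A')^*$. By \eqref{eq:link}, the sets $F_i^*$ all lie in the floor, or all lie in the ceiling, or are all $\Lambda$. The same is true of the sets $C_i^*$.

Since $N_i$ meets $\widehat F_i$ and $\widehat C_i$, the sets $F_i^*$ and $C_i^*$ contain points at which $t>i-\frac12$, for large $i$. This excludes $\Lambda$. If $F_i^*=C_{\beta(i)}$ for all $i$, or if $C_i^*=F_{\beta(i)}$ for all $i$, then \eqref{eq:link} shows that $\beta$ is non-increasing, so this is excluded too. Therefore the floor goes to the floor, and the ceiling to the ceiling. The segment $\Lambda$ contains limit points of both, so $\Lambda^*$ contains a point with $y\leq-1$ and a point with $y\geq1$. Hence $\Lambda^*=\Lambda$. The first assertion follows by iteration.

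Now write $F_i^*=F_{\beta(i)}$. By \eqref{eq:link}, $\beta(i+1)-\beta(i)\in\{0,1\}$, and we have seen that $\beta(i)\geq i-1$ for large $i$. So $\beta(i)-i$ is eventually equal to a constant $k$. The neck $N_i$ meets $\widehat F_{i-1}$ and $\widehat F_i$. For large $i$, its image therefore contains a point with $t<i+k$ and a point with $t\geq i+k$, and so lies between the gates at $i+k\pm\frac14$. Since it contains a point with $t>i$, we have $k\geq0$.
\end{proof}

We now use the Brouwer degree; see \cite[Chapter 1]{De} for its standard properties. For this purpose we regard $\Pi$ as a subset of the plane by means of the coordinates $(\exp t,y)$.

\begin{lemma}\label{lem:degree}
Let $\varphi:\Pi\to\Pi$ be a continuous map that takes the floor into the floor and the ceiling into the ceiling. Let $-\infty\leq a<b<\infty$, and let $z$ be a point of a hole. Suppose that $t\circ\varphi<t(z)$ on $\Pi\cap\{t=a\}$ and that $t\circ\varphi>t(z)$ on $\Pi\cap\{t=b\}$. Then the degree of $\varphi$ on $R=V_0\cap\{a<t<b\}$ over $z$ is $1$.
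\end{lemma}

\begin{proof}
Choose $w_0\in R$ with $y(w_0)=0$. Compare the maps $w\mapsto\varphi(w)-z$ and $w\mapsto w-w_0$ on $\partial R$. Their second coordinates are both negative on the floor and both positive on the ceiling. Their first coordinates are both negative where $t=a$ and both positive where $t=b$. So the linear homotopy between them does not vanish on $\partial R$.
\end{proof}

\begin{lemma}\label{lem:holes}
There is an integer $i_0$ with the following property. If $i\geq i_0$, then $f$ induces a bijection $K\mapsto K'$ from the holes of cell $i$ to the holes of cell $i+k$, such that, for every $\theta$, the map $\varphi_{\theta,1}$ restricts to a translation from $K$ onto $K'$. For $2\leq m\leq\infty$, this bijection takes $T^iK_m$ to $T^{i+k}K_m$.
\end{lemma}

\begin{proof}
Let $i$ be large, and let $\theta\in\Theta$. By Lemmas~\ref{lem:walls} and~\ref{lem:degree}, each point of a hole in cell $i+k$ has a preimage under $\varphi_{\theta,1}$ in $V_0\cap\{i<t<i+1\}$. This preimage is not in $V$, so it lies in a hole of cell $i$.

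For each hole $K$ of cell $i$, the connected set $pf(\widehat K)$ lies in one component $K'$ of $\Pi\setminus V$. This component does not depend on $\theta$. A non-degenerate hole of cell $i+k$ is uncountable, and there are only countably many holes. So it is equal to $K'$ for some hole $K$ of cell $i$ on which $\varphi_{\theta,1}$ is not constant. By Lemma~\ref{lem:cook}, $K$ and $K'$ are copies of the same continuum $X_m$, and $\varphi_{\theta,1}|_K$ is the translation between them.

Each cell has one copy of $X_m$ for each $m\geq2$, and two copies of $X_1$. So $K\mapsto K'$ is a bijection on the non-degenerate holes, and the conclusion holds for each of them and every $\theta$. It holds for $T^iK_\infty$ by continuity.
\end{proof}

The next lemma is the reason for having infinitely many holes in each cell. If $k$ were $0$, then these holes would form a repeller with infinitely many invariant components. The argument that rules this out is an elementary version of the finiteness of the Conley index.

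\begin{lemma}\label{lem:k}
We have $k\geq1$.
\end{lemma}

\begin{proof}
Suppose that $k=0$. Fix $\theta$, and write $\varphi_n=\varphi_{\theta,n}$. Choose $i\geq i_0$ so large that $t<i$ on the compact set $f(M_{i_0})$. Let $K=T^iK_m$, where $m\geq2$. Since $f$ preserves $U$ and $\widehat W$, Lemma~\ref{lem:holes} shows that $M\cap f^{-1}(\widehat K)=\widehat K$. Hence
\begin{equation}\label{eq:pre}
\varphi_n^{-1}(K)=K,\qquad\text{for } n\in\N.
\end{equation}

Fix $n$. As $b\to\infty$ through the integers, the sets $f^n(N_b)$ converge to $f^n(\ell)$, and they meet $\widehat F_b$. So $t\to\infty$ uniformly on them. We can therefore apply Lemma~\ref{lem:degree} to $\varphi_n$, with $a=-\infty$ and $b$ large. By \eqref{eq:pre} and excision,
\begin{equation}\label{eq:local}
\deg(\varphi_n,G,z)=1,\qquad\text{for } z\in K,
\end{equation}
whenever $G$ is an open set with $K\subset G\subset D$, where $D=T^iD_2$.

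The compact set $\widehat{\partial D}$ lies in $U$. So there exists $q$ such that each of its points has one of its first $q$ iterates outside $\widehat D$. The preimage under $p$ of the centre of $D$ is compact and invariant, and it lies in the interior of $\widehat D$. So there is an open disc $D'$, concentric with $D$, such that $f^j(p^{-1}(\overline{D'}))\subset\widehat D$ for $0\leq j\leq q$. Choose two distinct non-degenerate holes $K$ and $L$ in $D'$, and a circle $\gamma\subset V$ that separates them.

For $n\in\N$, let $G_n$ be the component containing $K$ of the open set
\[
\{w\in\inte D:\varphi_j(w)\in\inte D\text{ for }0\leq j<n,\text{ and }\varphi_n(w)\in D'\}.
\]
Suppose that $w\in\partial G_n$. Then $\varphi_n(w)\in\overline{D'}$, and the iterates $f^j(s_\theta\Phi(w))$ lie in $\widehat D$ for $0\leq j\leq n+q$. By the choice of $q$, none of the points $\varphi_j(w)$ with $j<n$ lies in $\partial D$. Since $w$ is not in the open set above, it follows that $\varphi_n(w)\in\partial D'$.

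Consequently $\deg(\varphi_n,G_n,z)$ is constant for $z\in D'$, and it equals $1$ by \eqref{eq:local}. In particular $\varphi_n(G_n)$ meets $L$. By \eqref{eq:pre}, applied to $L$, the set $G_n$ meets $L$. As $G_n$ is connected and contains $K$, it meets $\gamma$.

Thus, for every $n$, some point of $\widehat\gamma$ has its first $n$ iterates in $\widehat D$. By compactness, some point of $\widehat\gamma$ has its whole orbit in $\widehat D$. This is impossible, because $\widehat\gamma\subset U$.
\end{proof}

\begin{proof}[Proof that \emph{(iii)} implies \emph{(i)} in Theorem~\ref{thm:family}]
Call an integer $i\geq i_0$ an \emph{exchange} if the bijection of Lemma~\ref{lem:holes} takes $T^iK_0$ to $T^{i+k}K_1$. We claim that, for each $\delta>0$, there are only finitely many exchanges $i$ with $\lambda_i\geq\delta$.

Suppose not. For each such $i$, take $x_i\in p^{-1}(T^iK_0)$ with $\xi(p(x_i))=0$. Since $\tau_n(0)=1$, property \ref{H3} shows that $P(x_i)$ has height $\lambda_i+o(1)$. So the points $x_i$ are bounded. But $pf(x_i)\in T^{i+k}K_1$, so $Pf(x_i)\to o$, and $f(x_i)\to\infty$. This contradicts the continuity of $f$, and proves the claim.

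We follow the slits $T^{i_0}K_0$ and $T^{i_0}K_1$ through the cells $i_0+jk$, $j\geq0$, and call them the first and second slits. In each of these cells $i$, one of them occupies $T^iK_0$ and the other occupies $T^iK_1$. By Lemma~\ref{lem:k}, for each large $n$ one of these cells, $c_n'$ say, is within $k$ of $c_n$. Let $B$ be the set of those $n$ for which the first slit occupies $T^{c_n'}K_0$.

Suppose that $B$ is not large. Then there exists $x\in[0,1]$ such that, for every $\delta>0$, only finitely many $n\in B$ satisfy $\tau_n(x)\geq\delta$. Choose a point $w$ of $p^{-1}(T^{i_0}K_0)$ with $\xi(p(w))=x$. By Lemma~\ref{lem:holes}, the projection of its orbit stays on the first slit, at the position where $\xi=x$. When it is in cell $i$, in the $n$th epoch, the value of $h$ is either $0$ or $\lambda_i\tau_n(x)$.

Fix $\delta\in(0,1)$, and let $i$ be large. If $\lambda_i<\delta$, then this value is less than $\delta$. If $\lambda_i\geq\delta$, then $\lambda_{i'}\geq\delta$ for all $i'$ between $i$ and $c_n'$, so there is no exchange in this range. The first slit thus has the same position in cell $i$ as in cell $c_n'$. Hence the value of $h$ is $0$ if $n\notin B$, and is at most $\tau_n(x)<\delta$ if $n\in B$.

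It follows that $h\to0$ along the orbit, while $t\to\infty$ and $y$ is bounded. So $Pf^j(w)\to o$, and $w\in I(f)$. This is a contradiction, as $w\notin U$. Therefore $B$ is large. The same argument, applied to the second slit, shows that $\N\setminus B$ is large.
\end{proof}

Since (ii) trivially implies (iii), the proof of Theorem~\ref{thm:family} is complete.

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The relation $x\in U$ is Borel on $\mathcal O_d\times\R^d$, and the relation $x\in I(f)$ is Borel on $C(\R^d,\R^d)\times\R^d$. So $\{(U,f):U=I(f)\}$ is coanalytic. The homeomorphisms form a Borel subset of $C(\R^d,\R^d)$. The domains form a Borel subset of $\mathcal O_d$, because connectedness can be tested using polygonal paths with rational vertices. Hence each of the four families in the theorem is $\Sig$.

By Theorem~\ref{thm:family}, the preimage of each family under the Borel map $\tau\mapsto U_\tau$ is the set of splittable sequences. The result now follows from Theorem~\ref{thm:split}.
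\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
Let $\mathcal I$ be the family of domains that are $I_d$-sets. There is a $\Sig$ subset of $2^\N$ whose complement is not $\Sig$ \cite[Section 37]{Ke}. As Borel preimages of $\Sig$ sets are $\Sig$, Theorem~\ref{thm:main} shows that the complement of $\mathcal I$ is not $\Sig$. This proves (ii). It also proves (i), since analytic and coanalytic sets are $\Sig$. Finally, if there were a map $\Psi$ as in (iii), then $\mathcal I$ would be the family of domains $U$ with $I(\Psi(U))=U$. This family is coanalytic, contrary to (i).
\end{proof}

\section{Examples}\label{sec:examples}

Infinity is not accessible from any of the domains $U_\tau$, because a curve in $U_\tau$ that tends to infinity would cross all but finitely many of the necks $N_i$, $i\in\N$, and these converge to a finite point. The first two examples show that both outcomes occur for very simple test sequences.

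\begin{example}
Let $\tau_n(x)=1$ for all $n$ and $x$. Every infinite set is large, so $U_\tau$ is the escaping set of a homeomorphism.
\end{example}

\begin{example}
Let $\tau_n(x)=1-x$. No set is large, since $\tau_n(1)=0$. So $U_\tau$ is an unbounded domain that is not an $I_d$-set, although it is homeomorphic to the domain in the previous example. With $d=2$, this gives a negative answer to the question left open in \cite{SS}.
\end{example}

In that example a single value of $x$ is responsible for the failure. Our last example shows that this need not be so.

\begin{example}
Apply Lemma~\ref{lem:analytic} with each $\mathcal S_a$ equal to the family of all infinite subsets of $\N$. We obtain a test sequence $\tau$ whose large sets are exactly the cofinite sets. Since $\N$ is large, there is no $x$ for which $\tau_n(x)\to0$. Nevertheless $\tau$ is not splittable, so $U_\tau$ is not an $I_d$-set.
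\end{example}

\end{document}
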